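\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^1}
\newcommand{\nA}{\nabla_{\mathbf A}}
\newcommand{\rad}{\mu_{\rm rad}}

\title{The optimal symmetry range in two-dimensional inequalities\\ for Aharonov-Bohm magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the optimal functions of the two-dimensional Hardy-Sobolev inequality with an Aharonov-Bohm field are radially symmetric. For every flux $a\in(0,1/2)$ and every exponent $p>2$, symmetry holds if and only if the radial solution is linearly stable, the marginal case included. The threshold is given by the principal eigenvalue of a system of two ordinary differential equations. It lies strictly inside the gap left by Bonheure, Dolbeault, Esteban, Laptev and Loss. We deduce the exact symmetry range of the optimal potentials in the magnetic Keller-Lieb-Thirring inequality. The proof uses a calibration built from the marginal mode, which is not known in closed form, and sharp inequalities on the circle.
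\end{abstract}

\section{Introduction and main results}

A rotation invariant functional can have a radial minimizer only if the best radial function is linearly stable. This condition is local, and in general it does not exclude a better competitor far from the radial class. For the scalar Caffarelli-Kohn-Nirenberg inequalities it is nevertheless sufficient. The instability region was found in \cite{CW,FS}, and J.~Dolbeault, M.J.~Esteban and M.~Loss proved symmetry in its complement with a nonlinear flow \cite{DEL16}. See \cite{FLZ} for a recent extension to $\mathrm L^p$ norms of the gradient.

Much less is known in the presence of a magnetic field, because the phase and the modulus of the wave function are coupled. Constant fields are studied in \cite{Erdos,BNVS}, and a particle on a ring in \cite{Rings}. Here we consider the Aharonov-Bohm potential $\mathbf A(x)=a\,|x|^{-2}(x_2,-x_1)$, with $\nA=\nabla+i\mathbf A$, and the inequality
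\begin{equation}\label{HS}
\int_{\R^2}|\nA\psi|^2\,dx+\lambda\int_{\R^2}\frac{|\psi|^2}{|x|^2}\,dx\ge\mu(\lambda)\left(\int_{\R^2}\frac{|\psi|^p}{|x|^2}\,dx\right)^{2/p}
\end{equation}
for complex valued $\psi$ such that $\nabla\psi$ and $\psi/|x|$ are square integrable. It is a nonlinear version of the Hardy inequality of A.~Laptev and T.~Weidl \cite{LW}. Gauge changes and conjugation reduce the flux to $a\in[0,1/2]$. We take $p>2$ and $\lambda>-a^2$, and $\mu(\lambda)$ denotes the best constant. By \cite{Nagy}, the best constant among radial functions is
\[
\rad(\lambda)=\frac p2\,(2\pi)^{1-\frac2p}\,(\lambda+a^2)^{\frac12+\frac1p}\left(\frac{2\sqrt\pi\,\Gamma\big(\frac p{p-2}\big)}{(p-2)\,\Gamma\big(\frac p{p-2}+\frac12\big)}\right)^{1-\frac2p},
\]
and it is achieved by
\begin{equation}\label{psiR}
\psi_R(x)=\big(|x/R|^{\omega}+|x/R|^{-\omega}\big)^{-\frac2{p-2}},\qquad\omega=\frac{p-2}2\sqrt{\lambda+a^2}\,,\quad R>0\,.
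\end{equation}

Inequality \eqref{HS} was studied by D.~Bonheure, J.~Dolbeault, M.J.~Esteban, A.~Laptev and M.~Loss in \cite{BDELL}. They proved symmetry for $\lambda\le\lambda_\star$ and symmetry breaking for $\lambda>\lambda_\bullet$, where
\[
\lambda_\star=\frac{4\,(1-4a^2)}{p^2-4}-a^2,\qquad
\lambda_\bullet=\frac{8\sqrt{p^4-a^2(p-2)^2(p+2)(3p-2)}-4\,(p^2+4p-4)}{(p-2)^3(p+2)}-a^2.
\]
These values coincide if $a=0$ or $a=1/2$, and differ otherwise. For $\lambda=0$, J.~Dolbeault, R.L.~Frank and J.~Weixler \cite{DFW} reduced linear stability to the positivity of a $2\times2$ matrix differential operator, and gave numerical evidence that stability is lost strictly between the two known regions. To our knowledge, it has remained open whether linear stability implies symmetry. We prove that it does.

\medskip
To state the results, let $a\in(0,1/2)$ and $m=2/(p-2)$. For real functions $h,g\in\mathrm H^1(\R)$ and $k\ge0$, let
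\[
\mathcal Q_k[h,g]=\int_\R\left(h'^2+g'^2+(m^2+k^2)(h^2+g^2)-4ak^2\,hg-(m+1)\,\frac{(m+2)\,h^2+m\,g^2}{\cosh^2z}\right)dz\,.
\]
With $k=1/\omega$, this is the second variation at $\psi_1$ in the first angular mode. We define
\begin{equation}\label{kc}
k_c^2:=\sup_{(h,g)\ne0}\frac{-\,\mathcal Q_0[h,g]}{\int_\R(h^2+g^2-4a\,hg)\,dz}\,,\qquad\lambda_c:=\frac{m^2}{k_c^2}-a^2,\qquad\mu_c:=\rad(\lambda_c)\,.
\end{equation}
Thus $\mathcal Q_{1/\omega}\ge0$ if and only if $\lambda\le\lambda_c$.

The first result concerns Schr\"odinger operators. For a real potential $V$, let $\|V\|_\star$ be the norm of $|x|^2\,V$ in $\mathrm L^{p/(p-2)}(\R^2,|x|^{-2}dx)$. Let $\lambda_1(V)$ be the infimum of $\int_{\R^2}(|\nA\psi|^2-V|\psi|^2)\,dx$ under the constraint $\int_{\R^2}|\psi|^2|x|^{-2}\,dx=1$.

\begin{theorem}[Optimal range in the Keller-Lieb-Thirring estimate]\label{T1}
Let $a\in(0,1/2)$, $p>2$ and $\mu>0$, and define $\lambda$ by $\rad(\lambda)=\mu$. If $\mu\le\mu_c$, then $\lambda_1(V)\ge-\lambda$ whenever $\|V\|_\star=\mu$, with equality if and only if
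\[
V(x)=2p\,(\lambda+a^2)\,|x|^{-2}\,\psi_R(x)^{p-2}\quad\text{for some }R>0\,.
\]
If $\mu>\mu_c$, no radial potential minimizes $\lambda_1(V)$ under the constraint $\|V\|_\star=\mu$.
\end{theorem}

It follows by duality from our main result.

\begin{theorem}[Optimal range in the magnetic Hardy-Sobolev inequality]\label{T2}
Let $a\in(0,1/2)$ and $p>2$.
\begin{enumerate}
\item[(i)] If $-a^2<\lambda\le\lambda_c$, then $\mu(\lambda)=\rad(\lambda)$, and the optimal functions in \eqref{HS} are exactly the complex multiples of the functions \eqref{psiR}.
\item[(ii)] If $\lambda>\lambda_c$, then $\mu(\lambda)<\rad(\lambda)$, and no optimal function has a radial modulus.
\end{enumerate}
Moreover, $\lambda_\star<\lambda_c<\lambda_\bullet$.
\end{theorem}

Together with the cases $a=0$ and $a=1/2$ treated in \cite{DEL16,BDELL}, this decides the symmetry question for all values of the parameters. By \cite[Theorem~1]{DFW}, the two-dimensional Caffarelli-Kohn-Nirenberg inequality for spinors with weight $|x|^{-2a}$ on the gradient term is equivalent to \eqref{HS} with $\lambda=0$, and symmetry in one is equivalent to symmetry in the other. Hence symmetry holds in the spinorial inequality if and only if $a\,k_c\le m$.

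\medskip
The symmetry proof of \cite{BDELL} discards the radial derivative of the phase, which does not vanish for the marginal mode. We keep this term. We view $\psi$ as a path of functions on the circle, parametrized by $\log|x|$, and construct a subsolution of the associated Hamilton-Jacobi equation. Its quadratic part is given by logarithmic derivatives of the marginal mode, of which only qualitative properties are needed.

Such calibrations are a classical tool, used for instance by G.A.~Bliss \cite{Bliss} for a related one-dimensional inequality. Combining one-dimensional estimates with inequalities on the sphere is the strategy of \cite{DEL12}. The angular derivative of the phase is controlled by a lemma of \cite{BDELL}, which rests on \cite{EHL,Rings}.

Section~\ref{S2} collects the properties of the marginal mode and the inequalities on the circle. The calibration is constructed, and both theorems are proved, in Section~\ref{S3}. The analysis of the marginal mode is carried out in the Appendix.

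\section{Preliminary results}\label{S2}

\subsection{The problem on the cylinder}

We use the notation
\[
N=2m+1\,,\quad\ell=\frac m{m+2}\,,\quad c=2ak^2,\quad\tau(z)=\tanh z\,,\quad s=1-\tau^2,\quad w=s^{m/2}.
\]
Norms on $\Sp$ refer to the probability measure $d\sigma=d\theta/(2\pi)$. We write $\|\cdot\|=\|\cdot\|_2$ and $\langle f_1,f_2\rangle=\mathrm{Re}\int\overline{f_1}\,f_2\,d\sigma$. For $\phi\in\mathrm H^1(\Sp,\mathbb C)$, let
\[
K=\big\|\,|\phi|'\,\big\|^2,\quad S=\|\phi'\|^2-K\,,\quad J=\langle\phi,-i\phi'\rangle\,,\quad M_j=\|\phi\|_j^2\,,\quad P=\|\phi\|_p^p\,.
\]
Here $S\ge0$ is the kinetic energy of the phase. If $f$ is the product of $\phi$ and a real function, then $|\langle f,i\phi'\rangle|\le\|f\|\sqrt S$.

Let $k=1/\omega$ and $z=-\,\omega\log|x|$. Up to a constant factor, the left-hand side of \eqref{HS} becomes
\[
\mathcal E_k[\psi]=\int_\R\Big(\|\partial_z\psi\|^2+k^2(K+S)-c\,J+m^2M_2\Big)\,dz\,,\qquad\psi\in\mathrm H^1(\R\times\Sp)\,,
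\]
where $K$, $S$, $J$ and $M_2$ are evaluated at $\psi(z,\cdot)$. The function $\psi_1$ becomes a multiple of $w$, which solves $-w''+m^2w=m(m+1)\,w^{p-1}$. By Fourier series,
\begin{equation}\label{ang}
k^2(K+S)-c\,J\ge k^2(1-2a)\,\|\phi'\|^2.
\end{equation}
With $\mathsf K=\mathcal E_k[w]/\|w\|_{\mathrm L^p}^2$, which does not depend on $k$, the identity $\mu(\lambda)=\rad(\lambda)$ means that
\begin{equation}\label{goal}
\mathcal E_k[\psi]\ge\mathsf K\,\|\psi\|_{\mathrm L^p(\R\times\Sp)}^2\quad\text{for all }\psi\,.
\end{equation}
If $|\psi|$ does not depend on $\theta$, then \eqref{goal} follows from \eqref{ang} and \cite{Nagy}, and equality holds only for the multiples of the translates of $w$.

\subsection{The marginal mode}

Completing squares gives
\begin{equation}\label{sq}
\mathcal Q_k[h,g]=\int_\R\Big(\big(h'+(m+1)\tau h\big)^2+(g'+m\tau g)^2+k^2(g-2ah)^2+\big(k^2(1-4a^2)-N\big)h^2\Big)\,dz\,.
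\end{equation}
The choice $(h,g)=(s^{(m+1)/2},0)$ shows that $k_c^2\ge N$, and $k_c$ is clearly finite.

Let $k=k_c$. The operator associated with $\mathcal Q_k$ has spectral bottom $0$, and its essential spectrum starts at $m^2+k^2-c>0$. Its off-diagonal entries are negative, so $0$ is a simple eigenvalue, with an eigenvector $(h,g)$ whose components are positive and even. We call it the \emph{marginal mode} and define
\[
\rho=\frac gh\,,\quad\eta=-\frac{h'}h-m\tau\,,\quad\gamma=-\frac{g'}g-m\tau\,,\quad y=\eta-\gamma\,,\quad\epsilon=\tau-\eta\,,
\]
\[
\beta=\rho\,\gamma\,,\quad\alpha=\eta-\rho\,\beta\,,\quad b=\tau-\alpha\,,\quad D=k^2-\beta^2,\quad\delta=2\rho\,\beta'-b'.
\]

\begin{lemma}\label{L1}
Let $k=k_c$. Then
\begin{equation}\label{Ric}
D\rho=c+2m\tau\beta+\alpha\beta-\beta',\qquad D\,(1-\rho^2)=b'+\alpha^2+2m\tau\alpha+Ns\,,
\end{equation}
and the following properties hold on $(0,\infty)$.
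\begin{enumerate}
\item[(i)] $0<\rho<1$, $\rho'>0$, $0<y\le\alpha$ and $0<\epsilon\le\gamma$. In particular $\eta,\gamma,y,\alpha,\beta,b\in[0,\tau]$.
\item[(ii)] $y'\ge-2\tau y$, $\ b'\ge0$ and $0<\beta'\le\min\{c,(1-\rho)\,D\}$.
\item[(iii)] $\delta\ge-\ell s$ and $\delta+(1-\rho)\,\beta'\le s+y\,(y+2\gamma)$.
\item[(iv)] If $m<1$, then $s\,\beta\le2N\tau\,\beta'$.
\end{enumerate}
\end{lemma}

The proof is given in the Appendix.

\subsection{Inequalities on the circle}

We use two known results. The first is the interpolation inequality
\begin{equation}\label{Beck}
M_t-M_2\le(t-2)\,K\,,\qquad t>2\,,
\end{equation}
together with its limit as $t\to2$, the logarithmic Sobolev inequality; see \cite{Beckner}. The second is \cite[Lemma~2]{BDELL}, which states that $\|\phi'-i\mathsf a\phi\|^2\ge(1-4\mathsf a^2)K+\mathsf a^2M_2$ for all $\mathsf a\in[0,1/2]$. With $\varrho=2\mathsf a$, it reads $\varrho\,J_+\le\varrho^2K+S$ for $\varrho\in[0,1]$. We also have $2\varrho\sqrt{KS}\le\varrho^2K+S$. Therefore, if $\omega_1,\omega_2\ge0$ and $\omega_1+\omega_2\le D$, the choice $\varrho=(\omega_1+\omega_2)/D$ gives
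\begin{equation}\label{quad}
\omega_1\,J_++2\,\omega_2\sqrt{KS}\le D\,S+\frac{(\omega_1+\omega_2)^2}D\,K\,.
\end{equation}

For $t\ge2$ and $u=|\phi|$ such that $\|u\|_t=1$, let
\[
\nu_t(j)=\frac{2\left(\int u^j\,d\sigma-1\right)}{j\,(j-t)}=\frac2t\int_{\Sp}\int_1^u(u^t-v^t)\,v^{j-t-1}\,dv\,d\sigma\,,\qquad j>0\,.
\]
The second expression defines $\nu_t(t)$. It also shows that $\nu_t$ is convex, and strictly convex unless $u\equiv1$.

\begin{lemma}\label{L2}
We have $\nu_t(j)\le K$ for all $j\in[2,2t]$, and $\|u^{t-1}-u\|\le(t-2)\sqrt K$.
\end{lemma}

The estimate $\nu_2(4)\le K$ appears in \cite[Appendix~B]{CGL}.

\begin{proof}
For $j=2$, the estimate is \eqref{Beck} or its limit. By convexity it remains to treat $j=2t$, that is, to prove that $\int u^{2t}\,d\sigma-1\le t^2K$. Let $[f_-,f_+]$ be the range of $u^t$ and let $G(v)=(f_+-v)(v-f_-)$. Since $u^t$ takes every interior value at least twice,
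\[
t^2K+G(1)-\Big(\int u^{2t}\,d\sigma-1\Big)=\int\big(t^2u'^2+G(u^t)\big)\,d\sigma\ge2t\int|u'|\sqrt{G(u^t)}\,d\sigma\ge\frac2\pi\int_{f_-}^{f_+}v^{\frac1t-1}\sqrt{G(v)}\,dv\,.
\]
The function $v^{1/t-1}$ is the average of $(1+x)/(v+x)$ with respect to the probability measure on $(0,\infty)$ proportional to $x^{1/t-1}(1+x)^{-1}dx$. For each $x>0$,
\[
\frac2\pi\int_{f_-}^{f_+}\frac{1+x}{v+x}\sqrt{G(v)}\,dv=(1+x)\Big(\sqrt{f_++x}-\sqrt{f_-+x}\Big)^2=G(1)+\Big(1+x-\sqrt{(f_++x)(f_-+x)}\Big)^2.
\]
This is at least $G(1)$, which proves the claim. Finally, by convexity,
\[
\|u^{t-1}-u\|^2=(t-2)\big((t-1)\,\nu_t(2t-2)-\nu_t(2)\big)\le(t-2)^2\,\nu_t(2t)\le(t-2)^2K\,.\qedhere
\]
\end{proof}

From now on we fix
\[
q=\tfrac p2+1=2+\tfrac1m\,,\qquad r=\max\{2,\tfrac p2\}\,,\qquad\ell_0=m\,(q-r)=\min\{1,m\}\,,\qquad\vartheta=\ell/\ell_0\in(0,1)\,.
\]
We define
\[
X=m\,(M_q-M_2)\,,\quad X_r=m\,(M_r-M_2)\,,\quad Y=\vartheta\,(X-X_r)\,,\quad M_*=M_q-\tfrac Ym=(1-\vartheta)M_q+\vartheta M_r\,.
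\]
For $\phi\ne0$, let $e_j=m\big((|\phi|/\|\phi\|_j)^{j-2}-1\big)\phi$. The $\mathrm L^2$ gradients of $X$ and $X_r$ are $2e_q$ and $2e_r$. Moreover $\langle e_q,\phi\rangle=X$ and $\langle e_r,\phi\rangle=X_r$. By \eqref{Beck} and Lemma~\ref{L2},
\begin{equation}\label{XK}
0\le X_r\le X\le K\,,\quad X_r\le(1-\ell_0)K\,,\quad\|e_q\|\le\sqrt K\,,\quad\|e_r\|\le(1-\ell_0)\sqrt K\,.
\end{equation}

\begin{lemma}\label{L3}
If $\phi\ne0$ and $M_*\le M\le M_q$, then
\[
\Upsilon(M):=m^2P\,M^{-1/m}-m^2M_2-m\,(M_q-M)-NK\le0\,.
\]
The inequality is strict unless $|\phi|$ is constant.
\end{lemma}

\begin{proof}
We may assume that $|\phi|$ is not constant and, by homogeneity, that $M_q=1$. The function $\Delta=K-\nu_q$ is nonnegative and strictly concave on $[2,2q]$, so that $\Delta(p)>0$. The definition of $\nu_q$ gives
\[
\Upsilon(M_q)=-(m+1)\,\Delta(p)-m\,\Delta(2)<0\,.
\]
Since $p\le2r$, Lemma~\ref{L2} applied to $\phi/\|\phi\|_r$ with $t=r$ gives
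\[
m^2\big(P\,M_r^{-1/m}-M_2\big)\le m^2\Big(\tfrac12\,p\,(p-r)+r-2\Big)K=(N+\ell_0)\,K\,.
\]
We also have $m\,(1-M_r)\ge\frac{2m}r\big(1-\int|\phi|^r\,d\sigma\big)=\ell_0\,\nu_q(r)$. Hence $\Upsilon(M_r)\le\ell_0\,\Delta(r)$. As $\Upsilon$ is convex,
\[
\Upsilon(M_*)\le\ell\,\Delta(r)-(1-\vartheta)\big((m+1)\,\Delta(p)+m\,\Delta(2)\big)\,.
\]
If $m\ge1$, then $r=2$ and $(1-\vartheta)\,m=2\ell$, so the right-hand side is negative. If $m<1$, concavity gives $\Delta(p)\ge\frac{2q-p}{2q-r}\,\Delta(r)=\frac{2m}{3m+1}\,\Delta(r)$. Hence
\[
\ell\,\Delta(r)\le\frac{3m+1}{2\,(m+2)}\,\Delta(p)<\frac{(m+1)^2}{m+2}\,\Delta(p)=(1-\vartheta)(m+1)\,\Delta(p)\,,
\]
and again $\Upsilon(M_*)<0$. We conclude by the convexity of $\Upsilon$.
\end{proof}

\section{Proofs}\label{S3}

\subsection{A calibration}\label{S31}

In this subsection $k=k_c$. Let
\[
U(\phi)=k^2(K+S)-c\,J+m^2M_2-m^2P\,,\qquad A_0=2m^2\int_0^\infty\tau^2s^m\,dz\,.
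\]
The \emph{action} of $\psi$ is
\[
\mathcal A[\psi]=\int_\R\Big(\|\partial_z\psi\|^2+U\big(\psi(z,\cdot)\big)\Big)\,dz=\mathcal E_k[\psi]-m^2\,\|\psi\|_{\mathrm L^p}^p\,,
\]
and $\max_{\Lambda>0}\mathcal A[\Lambda w]=\mathcal A[w]=2A_0$. For $\xi\ge0$ and $M\ge0$, define
\[
\mathsf T(\xi,M)=\tau(\xi)-y(\xi)\Big(1-\frac{M^{1/m}}{s(\xi)}\Big)_+,\qquad F(\xi,M)=2m^2\int_\xi^\infty\tau^2s^m\,dz+m\int_{s(\xi)^m}^M\mathsf T(\xi,M')\,dM'.
\]
The function $F$ is of class $C^1$, with $\partial_MF=m\mathsf T\in[0,m]$ and $\partial_\xi F=m\int_{s^m}^M\partial_\xi\mathsf T\,dM'$. Since $y'\ge-2\tau y$, we have $\partial_\xi\mathsf T\le s+2\tau y$. Therefore
\begin{equation}\label{dF}
\partial_\xi F=ms\,(M-s^m)\ \text{ if }M\ge s^m,\qquad\partial_\xi F\ge m\,(s+2\tau y)(M-s^m)\ \text{ if }M\le s^m.
\end{equation}
The calibration is
\[
W(\phi)=\inf_{\xi\ge0}\ \max_{0\le\zeta\le\xi}\ \Phi(\xi,\zeta,\phi)\,,
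\]
where
\[
\Phi(\xi,\zeta,\phi)=F(\xi,M_q)-\tau(\xi)\,Y+\Psi(\zeta)\,,\qquad\Psi(\zeta)=\beta(\zeta)\,J-b(\zeta)\,X+\tau(\zeta)\,Y.
\]
The parameter $\xi$ matches the amplitude of $\phi$ with that of $w$. The parameter $\zeta$ selects a point on the marginal mode, and is allowed to lag behind $\xi$.

The functional $W$ is a Lipschitz function of $(M_q,J,X,Y)$. The choice $\xi=0$ gives $W\le A_0$, and letting $\xi\to\infty$ gives $W(0)\le0$. The key estimate is the following Hamilton-Jacobi inequality.

\begin{lemma}\label{L4}
Let $\phi\ne0$ and $\xi>0$ be such that $s(\xi)^m\ge M_*$. Set
\[
t=\min\big\{1,M_q^{1/m}/s(\xi)\big\}\,,\qquad Z=\Big(1-\tfrac{m+2}2\,(1-t)\Big)_+.
\]
Let $\zeta$ be any maximum point of $\Psi$ on $[0,\xi]$, and let $2\mathbf v$ be the $\mathrm L^2$ gradient of $\Phi(\xi,\zeta,\cdot)$ at $\phi$. Then
\begin{equation}\label{HJ}
\|\mathbf v\|^2\le U(\phi)+Z\Big(\partial_\xi\Phi+\frac\zeta\xi\,\partial_\zeta\Phi\Big)\,.
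\end{equation}
The inequality is strict unless $|\phi|$ is constant.
\end{lemma}

\begin{proof}
Functions written without an argument are evaluated at $\zeta$. We set
\[
T=\tau(\xi)\,,\quad s_0=1-T^2,\quad\kappa=y(\xi)\,(1-t)\,,\quad T_1=T-\kappa\ge0\,,\quad d=T-\tau\ge0\,,
\]
\[
\alpha_0=\alpha+(1-\vartheta)\,d\,,\qquad\alpha_1=\alpha_0-\kappa\,,\qquad f=\alpha_1\,e_q+\vartheta\,d\,e_r\,.
\]
Then $\mathbf v=mT_1\,\phi+f-i\beta\,\phi'$, $\ \partial_\xi\Phi=\partial_\xi F-s_0Y$ and $\partial_\zeta\Phi=\Psi'=\beta'J-b'X+sY$.

\medskip\noindent\emph{Step 1 -- The nonlinear term.} We claim that
\begin{equation}\label{NL}
m^2(1-T_1^2)\,M_2-m^2P+Z\,\partial_\xi F\ge-N s_0\,t\,K-m\,(1-T_1^2-s_0t)\,X\,,
\end{equation}
with strict inequality unless $|\phi|$ is constant. If $t=1$, then $Z=1$ and $T_1=T$. By \eqref{dF}, the claim is Lemma~\ref{L3} with $M=s_0^m$.

If $t<1$, Lemma~\ref{L3} with $M=M_q$ gives $m^2P\le s_0t\,(m^2M_2+NK)$. In view of \eqref{dF} and of $m^2M_2=m^2M_q-mX$, it is enough to prove that
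\[
1-T_1^2-s_0t\ge Z\,\big(s_0+2T\,y(\xi)\big)\,\frac{t^{-m}-1}m\,.
\]
Let $x=1-t$. Since $y(\xi)\le T$, the left-hand side is at least $\big(s_0+2T\,y(\xi)\big)(x-x^2/2)$. On the other hand, $(t^{-m}-1)/m=\sum_{j\ge1}c_j\,x^j$, where $c_1=1$ and $c_{j+1}/c_j=\frac{m+j}{j+1}\le\frac{m+2}2$. Hence $Z\,(t^{-m}-1)/m\le x-x^2/2$, and \eqref{NL} follows.

We now expand $\|\mathbf v\|^2$, and use \eqref{NL} and the identity
\[
2T_1\,\langle f,\phi\rangle+(T^2-T_1^2)\,X=2T_1\,\alpha_1X+2T_1\,\vartheta\,d\,X_r+(T^2-T_1^2)\,X\,.
\]
Since $2T_1\alpha_1+T^2-T_1^2=2T\alpha_0+\alpha_1^2-\alpha_0^2$ and $T_1\le T$, this quantity is at most $2T\big((\alpha+d)X-dY\big)+(\alpha_1^2-\alpha_0^2)X$. It therefore remains to prove that $\mathcal S\ge0$, where
\begin{align*}
\mathcal S={}&D\,(K+S)-(c+2mT_1\beta)\,J-2\beta\,\|f\|\sqrt S-\|f\|^2-Ns_0\,t\,K-ms_0(1-t)\,X\\
&-2mT\big((\alpha+d)X-dY\big)-m\,(\alpha_1^2-\alpha_0^2)\,X+Z\Big(\frac\zeta\xi\,\Psi'-s_0Y\Big)\,.
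\end{align*}

\noindent\emph{Step 2 -- The case $\zeta=\xi$.} Here $d=0$, $\alpha_0=\alpha$ and $0\le\alpha_1\le\alpha$, because $\kappa\le y\le\alpha$. The terms in $Y$ cancel. The coefficient of $X$ in $\mathcal S$ is nonpositive, so we may replace $X$ by $K$. By \eqref{XK} and \eqref{Ric},
\[
\mathcal S\ge DS-\omega_1J-2\,\omega_2\sqrt{KS}+\Big(D\rho^2+(1-Z)\,b'+(m+1)\big(\kappa\,(2\alpha-\kappa)+s\,(1-t)\big)\Big)K\,,
\]
where $\omega_1=c+2mT_1\beta-Z\beta'\ge0$ and $\omega_2=\alpha_1\beta\ge0$. By \eqref{Ric} and Lemma~\ref{L1}\,(ii),
\[
\omega_1+\omega_2=D\rho+j\le D\,,\qquad\text{with}\quad j=(1-Z)\,\beta'-N\beta\kappa\,.
\]
If $j\le0$, then $\mathcal S\ge0$ follows at once from \eqref{quad}. If $j>0$, then $j\le\beta'\le(1-\rho)D$, so that
\[
\frac{(D\rho+j)^2}D\le D\rho^2+(1-Z)\big(2\rho\beta'+(1-\rho)\beta'\big)-2N\rho\beta\kappa\,.
\]
Using \eqref{quad}, $N\ge m+1$ and $\alpha+\rho\beta=\eta$, we obtain
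\[
\mathcal S\ge\Big((m+1)\big(\kappa\,(2\eta-\kappa)+s\,(1-t)\big)-(1-Z)\big(\delta+(1-\rho)\beta'\big)\Big)K\,.
\]
Now $\kappa\,(2\eta-\kappa)\ge(1-t)\,y\,(y+2\gamma)$ and $1-Z\le(m+1)(1-t)$. Hence $\mathcal S\ge0$ by Lemma~\ref{L1}\,(iii).

\medskip\noindent\emph{Step 3 -- The case $\zeta<\xi$: reduction.} Here $d>0$, $\Psi'\le0$ and $\zeta\,\Psi'=0$. Let
\[
\hat\alpha=|\alpha_1|+(\vartheta-\ell)\,d\,,\qquad\bar\alpha=\alpha_0+(\vartheta-\ell)\,d=\alpha+(1-\ell)\,d\,.
\]
By \eqref{XK}, $\|f\|\le\hat\alpha\sqrt K$. We claim that
\begin{equation}\label{hat}
\hat\alpha\le\alpha+d\,,\qquad\hat\alpha-2m\kappa\le\bar\alpha\,,\qquad\hat\alpha^2+m\,(\alpha_1^2-\alpha_0^2)_+\le\bar\alpha^2+m\,d^2.
\end{equation}
This is obvious if $|\alpha_1|\le\alpha_0$. Otherwise, since $b$ is nondecreasing, $\kappa\le\alpha(\xi)=T-b(\xi)\le\alpha+d$, and thus $(1-\vartheta)\,d\le\alpha_0<-\alpha_1\le\vartheta\,d$. This forces $\vartheta>1/2$, that is, $m>2$ and $\vartheta=\ell$. Then $\hat\alpha=-\alpha_1\le\min\{\kappa,\ell d\}$, and \eqref{hat} follows from $(m+1)\,\ell^2\le m$.

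We add the nonpositive quantity $\Psi'$ to $\mathcal S$. Using $X\le K$, $Z\le1$ and \eqref{hat}, we get
\[
\mathcal S\ge DS-\omega_1J_+-2\,\omega_2\sqrt{KS}+\big(D-b'-\bar\alpha^2-md^2-Ns_0\big)K-2mT\big((\alpha+d)X-dY\big)+(s-s_0)\,Y,
\]
where now $\omega_1=c+2mT_1\beta-\beta'\ge0$ and $\omega_2=\hat\alpha\,\beta$. By \eqref{Ric} and \eqref{hat},
\[
\omega_1\le D\rho-\omega_2+(N-\ell)\,\beta\,d\,.
\]
Moreover $\omega_2\le D\rho$, because $\gamma\,\hat\alpha+\beta^2\le\gamma\,(\eta+d)\le1\le k^2$. We can therefore apply \eqref{quad} to the pair $(D\rho-\omega_2,\omega_2)$. With \eqref{Ric}, $s-s_0=d\,(2\tau+d)$ and $\tau\alpha K\ge\tau\alpha X$, this gives $\mathcal S\ge d\,\mathcal R$, where
\begin{align*}
\mathcal R={}&(2\tau+d)(NK+Y)-\big(2(1-\ell)\,\alpha+(1-\ell)^2d+md\big)K\\
&-2m\alpha X-2m\,(\tau+d)(X-Y)-(N-\ell)\,\frac\beta{\beta'}\,(b'X-sY)_+\,.
\end{align*}
In the last term we have used $\Psi'\le0$ to bound $\beta J_+$. If $\zeta=0$, then $\beta=0$ and this term is omitted.

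\medskip\noindent\emph{Step 4 -- The case $\zeta<\xi$: conclusion.} As a function of $(X,Y)$, $\mathcal R$ is concave, nonincreasing in $X$ and nondecreasing in $Y$. By \eqref{XK}, we know that $X\le K$ and $Y\ge\vartheta\big(X-(1-\ell_0)K\big)_+$. It is therefore enough to check that $\mathcal R\ge0$ at the two points $(K,\ell K)$ and $\big((1-\ell_0)K,0\big)$. We shall use the relations
\[
m\,(1-\ell)=2\ell\,,\qquad\ell\le m/2\,,\qquad\tau=\epsilon+\alpha+\rho\beta\,,\qquad b'\le2\rho\beta'+\ell s\,,
\]
the last of which is the first part of Lemma~\ref{L1}\,(iii).

At $(X,Y)=(K,\ell K)$ we find that
\[
\mathcal R\ge\big(2(N-\ell)\,\epsilon+2m\alpha+(m-\ell-\ell^2)\,d\big)K\ge0\,.
\]
If $m\ge1$, the second point is $(0,0)$, where $\mathcal R\ge(2N\tau-2\alpha+md)K\ge0$.

If $m<1$, the second point is $\big((1-m)K,0\big)$. By Lemma~\ref{L1}\,(iv), $\beta\,b'/\beta'\le2\rho\beta+2N\ell\tau$. With $B=1+m-m^2-\ell$, we obtain
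\[
\mathcal R\ge\Big(2(1+m+m^2)\,\tau-2B\alpha-2(N-\ell)(1-m)(\rho\beta+N\ell\tau)+(2m^2-m\ell-\ell^2)\,d\Big)K\,.
\]
The coefficient of $d$ is positive. Moreover $(N-\ell)(1-m)\le B$ and $N^2(1-m)\le1+3m$. Hence
\[
\mathcal R\ge2\tau\,\big(1+m+m^2-B-(1+3m)\,\ell\big)K=2m\tau\,(2m-3\ell)\,K\ge0\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{L5}
Let $\psi\in\mathrm H^1\big(\R;\mathrm H^1(\Sp)\big)$ and $\mathsf W(z)=W\big(\psi(z,\cdot)\big)$. Then $\mathsf W$ is locally absolutely continuous. For a.e.\ $z$ such that $\mathsf W(z)<A_0$,
\begin{equation}\label{cal}
|\mathsf W'(z)|\le\|\partial_z\psi(z,\cdot)\|^2+U\big(\psi(z,\cdot)\big)\,,
\end{equation}
and the inequality is strict unless $|\psi(z,\cdot)|$ is constant. Moreover, $U(\phi)\ge0$ whenever $W(\phi)<A_0$.
\end{lemma}

\begin{proof}
The functionals $M_q$, $J$, $X$ and $Y$ are of class $C^1$ on $\mathrm H^1(\Sp)$, so $\mathsf W$ is locally absolutely continuous. On the set where $\psi(z,\cdot)=0$, we have $\mathsf W'=0$ a.e.\ and $U=0$.

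Let $z$ be a point of differentiability of $\psi$ and of $\mathsf W$ such that $\phi=\psi(z,\cdot)\ne0$ and $W(\phi)<A_0$. The function $\xi\mapsto\max_{[0,\xi]}\Psi$ is nondecreasing. By \eqref{dF}, the derivative of $F(\xi,M_q)-\tau(\xi)Y$ equals $ms\,(M_*-s^m)>0$ wherever $s(\xi)^m<M_*$. The infimum defining $W(\phi)$ is therefore attained at some $\xi$ with $s(\xi)^m\ge M_*$, and $\xi>0$ because $W(\phi)<A_0$.

Let $Z$ be as in Lemma~\ref{L4} and $\xi_\varepsilon=\xi-Z\varepsilon$. For small $\varepsilon\ge0$,
\[
\mathsf W(z\pm\varepsilon)\le\max_{0\le x\le1}\Phi\big(\xi_\varepsilon,x\,\xi_\varepsilon,\psi(z\pm\varepsilon,\cdot)\big)\,,
\]
with equality at $\varepsilon=0$. The right derivative of such a maximum is the largest of the derivatives at the maximum points. Hence, for some maximum point $\zeta$ of $\Psi$ on $[0,\xi]$,
\[
\pm\,\mathsf W'(z)\le\pm\,2\,\langle\mathbf v,\partial_z\psi\rangle-Z\Big(\partial_\xi\Phi+\frac\zeta\xi\,\partial_\zeta\Phi\Big)\le\|\partial_z\psi\|^2+U(\phi)\,,
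\]
by Lemma~\ref{L4}. The strict inequality also follows from that lemma. For the last assertion, apply \eqref{cal} to a function $\psi$ which is equal to $\phi$ on an interval of values of $z$.
\end{proof}

\subsection{The magnetic interpolation inequality}

We prove Theorem~\ref{T2}. Recall that $\lambda\le\lambda_c$ if and only if $k\ge k_c$.

\medskip\noindent\emph{Step 1 -- The inequality at the threshold.} Let $k=k_c$, and let $\psi\ne0$ belong to $\mathrm H^2(\R\times\Sp)$. This space is dense in $\mathrm H^1(\R\times\Sp)$ and contained in $\mathrm H^1\big(\R;\mathrm H^1(\Sp)\big)$.

The function $\Lambda\mapsto\sup_zW\big(\Lambda\,\psi(z,\cdot)\big)$ is continuous, and it is nonpositive at $\Lambda=0$. As long as it is less than $A_0$, Lemma~\ref{L5} shows that $U\ge0$ on every slice of $\Lambda\psi$, so that $\mathcal A[\Lambda\psi]\ge0$. But $\mathcal A[\Lambda\psi]\to-\infty$ as $\Lambda\to\infty$. There is therefore a smallest $\Lambda_0>0$ for which the supremum equals $A_0$.

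We replace $\psi$ by $\Lambda_0\psi$. By continuity, $U\ge0$ on every slice. Since $\mathsf W'=0$ a.e.\ on $\{\mathsf W=A_0\}$, Inequality \eqref{cal} holds a.e.\ on $\R$. The function $\mathsf W$ tends to $W(0)\le0$ at $\pm\infty$ and takes the value $A_0$. Hence
\begin{equation}\label{act}
\mathcal A[\psi]\ge\int_\R|\mathsf W'|\,dz\ge2A_0=\max_{\Lambda>0}\mathcal A[\Lambda w]\,.
\end{equation}
Since $\max_{\Lambda>0}\mathcal A[\Lambda\psi]$ is a strictly increasing function of $\mathcal E_k[\psi]/\|\psi\|_{\mathrm L^p}^2$, this proves \eqref{goal} for $k=k_c$.

\medskip\noindent\emph{Step 2 -- Equality cases and the symmetry range.} Let $\psi$ be optimal for $k=k_c$. It solves an elliptic Euler-Lagrange equation whose right-hand side is a multiple of $|\psi|^{p-2}\psi\in\mathrm L^2$, so $\psi\in\mathrm H^2(\R\times\Sp)$. After the normalization of Step~1, equality holds in \eqref{act}, and hence in \eqref{cal} for a.e.\ $z\in\R$.

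On the open set $\{\mathsf W<A_0\}$, Lemma~\ref{L5} implies that $X\big(\psi(z,\cdot)\big)=0$. On its complement, $\partial_z\psi=0$ a.e., because $\mathsf W'=0$ and $U\ge0$. The locally absolutely continuous function $z\mapsto X\big(\psi(z,\cdot)\big)$ is therefore constant, and it vanishes identically. Thus $|\psi|$ does not depend on $\theta$, and $\psi$ is a multiple of a translate of $w$.

If $k>k_c$, then $\mathcal E_k\ge\mathcal E_{k_c}$ by \eqref{ang}, with equality for functions of $z$ alone. This proves (i).

\medskip\noindent\emph{Step 3 -- The symmetry breaking range.} We argue as in \cite{BDELL,DFW}. If $k<k_c$, the marginal mode satisfies $\mathcal Q_k[h,g]<0$. With $\psi_\varepsilon=w+\varepsilon\,(h\cos\theta+i\,g\sin\theta)$,
\[
\mathcal E_k[\psi_\varepsilon]-\mathsf K\,\|\psi_\varepsilon\|_{\mathrm L^p}^2=\tfrac12\,\varepsilon^2\,\mathcal Q_k[h,g]+o(\varepsilon^2)\,.
\]
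Hence $\mu(\lambda)<\rad(\lambda)$. Functions with a radial modulus satisfy \eqref{goal}, so they are not optimal. This proves (ii).

\medskip\noindent\emph{Step 4 -- Comparison with the earlier thresholds.} The left-hand side of \eqref{sq} vanishes for the marginal mode, while $g'+m\tau g=-\gamma g\not\equiv0$. Hence $k_c^2\,(1-4a^2)<N$, which means that $\lambda_c>\lambda_\star$.

By its construction in \cite{BDELL}, $\lambda_\bullet$ is the value of $\lambda$ at which the minimum of $\mathcal Q_k[h,g]$ vanishes, where $h=s^{(m+1)/2}$ and $g$ ranges over the multiples of $h$. None of these pairs is a marginal mode, because $\rho'>0$. Hence $\lambda_c<\lambda_\bullet$. \qed

\subsection{Spectral estimates}

We prove Theorem~\ref{T1} by the duality argument of \cite{BDELL}. If $\|V\|_\star=\mu$, H\"older's inequality gives
\[
\int_{\R^2}V\,|\psi|^2\,dx\le\mu\left(\int_{\R^2}\frac{|\psi|^p}{|x|^2}\,dx\right)^{2/p},
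\]
with equality if and only if $|x|^2\,V$ is a positive multiple of $|\psi|^{p-2}$.

If $\mu\le\mu_c$, Theorem~\ref{T2}\,(i) implies that $\lambda_1(V)\ge-\lambda$. Suppose that equality holds. On the cylinder, $|x|^2\,V$ is a relatively form-compact perturbation, so the essential spectrum starts at $a^2>-\lambda$ and there is a ground state. This ground state is optimal both in \eqref{HS} and in H\"older's inequality, which determines $V$. Conversely, the potentials of Theorem~\ref{T1} have norm $\mu$ and give equality with $\psi=\psi_R$.

Let $\mu>\mu_c$. If $V$ is radial, then $\lambda_1(V)$ can be computed with radial functions, so that $\lambda_1(V)\ge-\lambda$. By Theorem~\ref{T2}\,(ii), some function $\psi$ violates \eqref{HS} when $\mu(\lambda)$ is replaced by $\mu$. The positive multiple $V$ of $|x|^{-2}|\psi|^{p-2}$ with $\|V\|_\star=\mu$ then satisfies $\lambda_1(V)<-\lambda$. \qed

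\appendix
\section{Appendix: proof of Lemma~\ref{L1}}

We work on $[0,\infty)$, with $k=k_c$ and $n=2m+2$.

\subsection{Equations and behaviour at infinity}

The marginal mode solves
\[
-h''+\big(m^2+k^2-(m+1)(m+2)\,s\big)h=c\,g\,,\qquad-g''+\big(m^2+k^2-m(m+1)\,s\big)g=c\,h\,.
\]
Therefore $\eta(0)=\gamma(0)=0$, $\rho'=\rho\,y$, and
\begin{align}
\gamma'&=\gamma^2+2m\tau\gamma-k^2+c/\rho\,,&\eta'&=\eta^2+2m\tau\eta-k^2+ns+c\rho\,,\label{A1}\\
\beta'&=c-k^2\rho+(\eta+2m\tau)\,\beta\,,&\epsilon'&=k^2-N-c\rho+(\eta+N\tau)\,\epsilon\,.\label{A2}
\end{align}
The identities \eqref{Ric} follow by substitution, using $\rho'=\rho\eta-\beta$ and $b'=s-\alpha'$. Differentiating once more gives
\begin{equation}\label{A3}
(g^2\gamma')'=s\,g^2\,(2m\gamma-c\,\Theta)\,,\qquad(h^2\epsilon')'=s\,h^2\,(n\epsilon-c\,\rho^2\Theta)\,,\qquad\text{where}\quad\Theta=\frac y{\rho\,s}\,.
\end{equation}

Let $f_\pm=h\pm g$ and $\kappa_\pm=\sqrt{m^2+k^2\mp c}$. Then $f_\pm''-\kappa_\pm^2f_\pm=O(s\,f_+)$. As $z\to\infty$, it follows that $f_+\sim C_0\,e^{-\kappa_+z}$, $f_+'/f_+\to-\kappa_+$ and $|f_-|+|f_-'|=o(f_+)$. Hence $\rho\to1$, and both $\eta$ and $\gamma$ tend to $\gamma_\infty=\kappa_+-m>0$, which satisfies $\gamma_\infty^2+2m\gamma_\infty=k^2-c$. By \eqref{A1} their derivatives are bounded, so all boundary terms at infinity below vanish.

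We shall repeatedly use the following elementary fact.

\smallskip\noindent
(P) \emph{Suppose that $G'=G_1\,G_2$ on a bounded or unbounded interval, with $G_1>0$ and $G_2$ nonincreasing, and that $G$ vanishes at both ends. Then $G\ge0$. If $G_2$ is strictly decreasing, then $G>0$ in the interior.}

\subsection{Signs}

By \eqref{A1},
\[
(hg\,y)'=hg\,\big(ns-c\,(\rho^{-1}-\rho)\big)\,.
\]
On a maximal interval where $y<0$, the last factor is decreasing, which contradicts (P). Hence $y\ge0$. At a zero $z>0$ of $y$ we would have $y'=0$ and $y''=-2ns\tau<0$, which is impossible. Thus $y>0$, $\rho'>0$ and $\rho<1$ on $(0,\infty)$.

Next, (P) applies on $(0,\infty)$ to
\[
(wg\,\gamma)'=wg\,(c/\rho-k^2)\qquad\text{and}\qquad(\sqrt s\,wh\,\epsilon)'=\sqrt s\,wh\,(k^2-N-c\rho)\,.
\]
It shows that $\gamma>0$ and $\epsilon>0$. In particular $0<\gamma<\eta<\tau$ and $\alpha=\eta-\rho^2\gamma\ge y$. By \eqref{A2}, $c-\beta'=\rho\,(k^2-\gamma\eta-2m\tau\gamma)\ge\rho\,(k^2-N)\ge0$.

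Since $-(sh^2)'\ge n\tau\,sh^2$ and $-(sg^2)'\ge2(m+2)\,\gamma\,sg^2$, we have
\begin{equation}\label{A4}
\int_z^\infty n\tau\,s\,h^2\le s\,h^2,\qquad\int_z^\infty2m\gamma\,s\,g^2\le\ell\,s\,g^2.
\end{equation}
Integrating \eqref{A3} over $(z,\infty)$ then gives the rough bounds $\gamma'\ge-s$ and $\epsilon'\ge-s$.

\subsection{Monotonicity}

We claim that $\Theta$ is nondecreasing. We have $\Theta'=C/(\rho s)$, where
\[
C=y'+2\tau y-y^2=y\,(2\gamma+n\tau)+ns-c\,(\rho^{-1}-\rho)\,.
\]
Let $\Pi=\gamma'+c/\rho-\tau\,(2\gamma+n\tau)$, $\ R=y\,\Pi-ns\tau$ and $\Omega=hg/w^2$. Direct computations using \eqref{A1} give
\begin{align*}
(\Omega\,C)'&=\Omega\,(n\tau\,C+2R)\,,\\
R'&=C\,\Pi-2\tau R-ns^2+y\,(y\,\Pi+\Pi')\,,\\
y\,\Pi+\Pi'&=2\big((m-1)\tau+\eta\big)\gamma'+2(m-1)\,s\gamma-2ns\tau-y\,\Pi-2\tau y\,(2\gamma+n\tau)\,.
\end{align*}
We know that $C(0)=y'(0)\ge0$ and that $\Omega\,C\to0$ at infinity. If $C$ were negative somewhere, $\Omega\,C$ would have a negative minimum at some $z>0$. At this point,
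\[
R=\tfrac12\,n\tau\,|C|>0\,,\qquad y\,\Pi>ns\tau\,,\qquad C'=(\eta+\gamma)\,C<0\,,\qquad(n\tau\,C+2R)'\ge0\,.
\]
The last two relations imply that $R'>0$.

On the other hand, $\gamma'=s-\epsilon'-y'$, so the rough bounds give $|\gamma'|\le2s+2\tau y+|C|$. Since $2\,|(m-1)\tau+\eta|\le n\tau$ and $2(m-1)\gamma\le n\tau$, we obtain
\[
y\,\Pi+\Pi'\le n\tau\,\big(|\gamma'|-2s-2\tau y\big)\le n\tau\,|C|\,.
\]
Hence $R'\le-n\tau\,(\tau-y)\,|C|<0$, a contradiction. This proves that $C\ge0$, and in particular that $y'\ge-2\tau y$.

We have $\gamma'(0)\ge0$. On a maximal interval where $\gamma'<0$, the factor $2m\gamma-c\,\Theta$ in \eqref{A3} is decreasing, which contradicts (P). Thus $\gamma'\ge0$. The same argument shows that $\epsilon'\ge0$. Consequently
\[
\beta'=\rho\,(\gamma'+\gamma y)>0\,,\qquad b'=\epsilon'+(\rho\beta)'\ge0\,,\qquad\gamma'\le s-y'\le s+y\,(2\tau-y)\,.
\]
Finally, \eqref{A2} gives
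\[
\big(wh\,(2a\beta-\epsilon)\big)'=wh\,\big(2ac-k^2+N-\tau\epsilon\big)\,.
\]
By (P), $\epsilon\le2a\beta\le\gamma$. This completes the proof of (i).

\subsection{Upper bounds}

Let $\eta_+=(\eta+\beta)/(1+\rho)=-f_+'/f_+-m\tau$. Then $\gamma\le\eta_+\le\tau$ and
\[
\eta_+'=\eta_+^2+2m\tau\eta_+-(k^2-c)+\frac{ns}{1+\rho}\ge\eta_+^2+2m\eta_+-(k^2-c)\,,
\]
because $2m\eta_+(1-\tau)\le ms$. If $\eta_+>\gamma_\infty$ at some point, then $\eta_+$ increases from there on, which contradicts $\eta_+\to\gamma_\infty$. Thus $\eta_+\le\gamma_\infty$. By \eqref{A2},
\[
(1-\rho)\,D-\beta'=k^2-c-2m\tau\beta-\eta_+^2+(\eta_+-\beta)(\eta_+-\rho\beta)\ge k^2-c-2m\gamma_\infty-\gamma_\infty^2=0\,.
\]
This completes the proof of (ii).

We have $\delta=\rho^2\gamma'-\epsilon'$, so \eqref{A3} gives
\[
h^2\delta=\int_z^\infty s\,\big(n\epsilon\,h^2-2m\gamma\,g^2\big)\,.
\]
Since $\epsilon\le\gamma$ implies $\epsilon\le\tau/2$, we deduce from \eqref{A4} that $-\ell s\le\delta\le s/2$. Moreover $2\tau-y=y+2\gamma+2\epsilon\le y+4\gamma$, and hence
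\[
(1-\rho)\,\beta'=\rho\,(1-\rho)(\gamma'+\gamma y)\le\tfrac14\,\big(s+y^2+5\gamma y\big)\,.
\]
This proves (iii).

\subsection{A lower bound when $m<1$}

Since $\beta'/\beta\ge\gamma'/\gamma$, it is enough to prove that $v:=\gamma'/s\ge\gamma/(2N\tau)$. We take $\tau$ as the variable, so that $v=\gamma_\tau\ge0$. The first equation in \eqref{A3} reads
\[
s\,v_\tau-(n\tau+2\gamma)\,v-2m\gamma=-c\,\Theta\,.
\]
Let $j=m+2$. Differentiating and using the monotonicity of $\Theta$, we get
\[
s\,v_{\tau\tau}-2\,(j\tau+\gamma)\,v_\tau-2\,(N+v)\,v\le0\,.
\]
In terms of $\chi=(1+\tau)^j\,v$, this is
\[
s\,\chi_{\tau\tau}-2\,(j+\gamma)\,\chi_\tau+\frac\chi{1+\tau}\Big[(m^2+m+4)(1-\tau)+(2m^2+4)\,\tau+2j\gamma-2\,(1+\tau)\,v\Big]\le0\,.
\]
The bracket is at least $4-2\chi$. Hence $\frac d{dz}\chi_\tau\le2\,(j+\gamma)\,\chi_\tau$ wherever $\chi\le2$.

Suppose that $\chi\le2$ and $\chi_\tau<0$ at some point. Then both inequalities persist for larger $z$, and $\chi_\tau\le-C_1\,e^{4z}$ for some $C_1>0$. Thus $d\chi/dz=s\,\chi_\tau\to-\infty$, which contradicts $\chi\ge0$. Therefore $\chi_\tau\ge0$ wherever $\chi\le2$.

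Assume now that $v<\gamma/(2N\tau)$ at some $\tau_0\in(0,1)$. Since $2^m\le N$, we have $\chi(\tau_0)<2^j/(2N)\le2$, so that $\chi\le\chi(\tau_0)$ on $[0,\tau_0]$. Hence
\[
\gamma(\tau_0)\le v(\tau_0)\int_0^{\tau_0}\Big(\frac{1+\tau_0}{1+\tau}\Big)^{m+2}d\tau\le2^m\,\tau_0\,(1+\tau_0)\,v(\tau_0)\le2N\tau_0\,v(\tau_0)\,,
\]
a contradiction. This proves (iv). \qed

\begin{thebibliography}{99}

\bibitem{Beckner} W.~Beckner, \emph{Sharp Sobolev inequalities on the sphere and the Moser-Trudinger inequality}, Ann. of Math. (2), 138 (1993), pp.~213--242.

\bibitem{Bliss} G.A.~Bliss, \emph{An integral inequality}, J. London Math. Soc., 5 (1930), pp.~40--46.

\bibitem{BDELL} D.~Bonheure, J.~Dolbeault, M.J.~Esteban, A.~Laptev, and M.~Loss, \emph{Symmetry results in two-dimensional inequalities for Aharonov-Bohm magnetic fields}, Comm. Math. Phys., 375 (2020), pp.~2071--2087; arXiv:1902.01065.

\bibitem{BNVS} D.~Bonheure, M.~Nys, and J.~Van Schaftingen, \emph{Properties of ground states of nonlinear Schr\"odinger equations under a weak constant magnetic field}, J. Math. Pures Appl. (9), 124 (2019), pp.~123--168.

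\bibitem{CW} F.~Catrina and Z.-Q.~Wang, \emph{On the Caffarelli-Kohn-Nirenberg inequalities: sharp constants, existence (and nonexistence), and symmetry of extremal functions}, Comm. Pure Appl. Math., 54 (2001), pp.~229--258.

\bibitem{CGL} M.~Correggi, Y.~Guo, and Y.~Luo, \emph{From giant vortex states to bright solitons in rapidly rotating Bose-Einstein condensates with attractive interactions}, arXiv:2611.27928.

\bibitem{Rings} J.~Dolbeault, M.J.~Esteban, A.~Laptev, and M.~Loss, \emph{Magnetic rings}, J. Math. Phys., 59 (2018), 051504.

\bibitem{DEL12} J.~Dolbeault, M.J.~Esteban, and M.~Loss, \emph{Symmetry of extremals of functional inequalities via spectral estimates for linear operators}, J. Math. Phys., 53 (2012), 095204.

\bibitem{DEL16} J.~Dolbeault, M.J.~Esteban, and M.~Loss, \emph{Rigidity versus symmetry breaking via nonlinear flows on cylinders and Euclidean spaces}, Invent. Math., 206 (2016), pp.~397--440.

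\bibitem{DFW} J.~Dolbeault, R.L.~Frank, and J.~Weixler, \emph{Symmetry and symmetry breaking in interpolation inequalities for two-dimensional spinors -- Preliminary results}, arXiv:2506.08318.

\bibitem{Erdos} L.~Erd\H os, \emph{Rayleigh-type isoperimetric inequality with a homogeneous magnetic field}, Calc. Var. Partial Differential Equations, 4 (1996), pp.~283--292.

\bibitem{EHL} P.~Exner, E.M.~Harrell, and M.~Loss, \emph{Optimal eigenvalues for some Laplacians and Schr\"odinger operators depending on curvature}, Oper. Theory Adv. Appl., 108 (1999), pp.~47--58.

\bibitem{FLZ} S.~Fan, G.-D.~Li, and J.~Zhang, \emph{Symmetry and symmetry breaking for the general-$p$ Caffarelli-Kohn-Nirenberg inequality}, arXiv:2611.38792.

\bibitem{FS} V.~Felli and M.~Schneider, \emph{Perturbation results of critical elliptic equations of Caffarelli-Kohn-Nirenberg type}, J. Differential Equations, 191 (2003), pp.~121--142.

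\bibitem{LW} A.~Laptev and T.~Weidl, \emph{Hardy inequalities for magnetic Dirichlet forms}, Oper. Theory Adv. Appl., 108 (1999), pp.~299--305.

\bibitem{Nagy} B.~Sz\H okefalvi-Nagy, \emph{\"Uber Integralungleichungen zwischen einer Funktion und ihrer Ableitung}, Acta Sci. Math., 10 (1941), pp.~64--74.

\end{thebibliography}
\end{document}
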